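\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Exact constraints on parity breaking:\\ the Nambu--Jona-Lasinio model beyond mean field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-flavour Nambu--Jona-Lasinio model with massive quarks, couplings $G_1,G_2$, and vector and axial chemical potentials $\mu,\mu_5$. A mean field analysis of homogeneous phases at zero temperature found that parity breaking requires $G_2>G_1$. We prove exact versions of this statement at a finite number of colours $N$, for any temperature, cut-off and $\mu_5$. If $|G_2|\le G_1$ and the quark density vanishes, there is no parity or isospin breaking condensate, homogeneous or not. At $\mu=0$ we also obtain the optimal lower bound on the free energy cost of such a condensate and the QCD ordering of the meson curvature masses, and we exclude pseudoscalar condensates for any number of flavours with unequal masses. For even $N$ and $G_2<0\le G_1$, the $\eta$ and $a_0$ condensates vanish at every $\mu$. The same holds for the standard model $G_2=0$ with an arbitrarily small diquark source.
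\end{abstract}

\section{Motivation}

Whether dense or chirally imbalanced quark matter can break parity is hard to decide in QCD, and the question is often put to the Nambu--Jona-Lasinio (NJL) model instead. Andrianov, Espriu and Planells \cite{AEP} did so with both a vector and an axial chemical potential. They found that $\mu_5$ can drive an isosinglet pseudoscalar condensate, but only if the coupling $G_2$ of the $(\eta,\vec a)$ channel exceeds the coupling $G_1$ of the $(\sigma,\vec\pi)$ channel. The meson spectrum is then inverted with respect to QCD. Their analysis takes $N=\infty$ and $T=0$, uses constant neutral fields with $a=0$, and tests local stability. Related studies with a $\theta$ angle \cite{BB}, Wilson fermions \cite{ADFGV} or further chemical potentials \cite{KKZ} also rely on the mean field approximation.

In gauge theories the known non-perturbative constraints are those of Vafa and Witten \cite{VW} and Weingarten \cite{Wein}. They do not carry over directly. The usual bosonization of the NJL model produces Yukawa couplings, so that the massless Dirac operator is not anti-Hermitian, and for $G_2>0$ its determinant is in general complex. Moreover, the original parity argument does not cover quark bilinears \cite{SS} or non-zero temperature \cite{Cohen}. It was extended to bilinears of degenerate flavours in gauge theories in \cite{ADV}, under the assumptions of \cite{VW}. The rigorous work on lattice NJL models that we know of establishes symmetry breaking. In particular, \cite{GK} uses an exact chiral symmetry to construct a ground state that breaks parity and flavour. A quark mass removes that mechanism.

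Here we show that, over a large part of parameter space, the absence of parity breaking found in \cite{AEP} is an exact property of the model. The main observation is that for $\mu=0$ and $|G_2|\le G_1$ the partition function is a positive average of determinants with an anti-Hermitian massless Dirac operator. A determinant inequality then controls all seven symmetry breaking channels at once, for any dependence on position.

Several ingredients are borrowed. Auxiliary vector fields were used to study the positivity of four-quark operators in \cite{HH}. Treating two fermion species as complex conjugates of each other goes back to work on the Hubbard model \cite{Lieb}. The flavour determinant is known to arise from an average over orientations of zero modes \cite{tH}. At $\mu\neq0$ we use the reality of the NJL determinant, familiar from lattice simulations \cite{HW}, and a bound of the Kubo--Kishi type \cite{KK}.

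Section 2 defines the regularized model and its equilibrium phases. Section 3 treats $\mu=0$ and Sec.~4 treats $\mu\ne0$. Section 5 collects the results and says what remains open. The determinant calculations are in two appendices.

\section{NJL Hamiltonian with $\mu$ and $\mu_5$}

We work in a periodic box of volume $V$ and keep the quark modes with $|\vec k|\le\Lambda$. The Fock space is then finite dimensional. Let $n_0$ be the number of allowed momenta per unit volume, and let $R$ and $L$ be the Weyl components of $\psi$. The eight Hermitian densities
\begin{equation}
O=(O_\sigma,\vec O_\pi,O_\eta,\vec O_a)=-(\bar\psi\psi,\ \bar\psi i\gamma_5\vec\tau\psi,\ \bar\psi i\gamma_5\psi,\ \bar\psi\vec\tau\psi)
\end{equation}
each have norm $4Nn_0$, which stays bounded as $V\to\infty$. With real sources $J(x)$, the Hamiltonian is
\begin{equation}\label{H}
H[J]=\int d^3x\Big[R^\dagger hR-L^\dagger hL-\frac{G_1}N(O_\sigma^2+\vec O_\pi^2)-\frac{G_2}N(O_\eta^2+\vec O_a^2)-J\cdot O\Big]-\mu Q .
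\end{equation}
Here $h=-i\vec\Sigma\cdot\vec\nabla-\mu_5$, the $\vec\Sigma$ are the spin Pauli matrices, and $Q$ is the quark number counted from the half-filled Dirac sea. We write $Z[J]=\Tr e^{-\beta H[J]}$ with $\beta=1/T$, and $Z(r)$ for the constant source $J=(r,\vec0,0,\vec0)$. The model of \cite{AEP} has $r=m$. We assume $m\ne0$, and take $m>0$ since $L\to-L$ reverses its sign.

Our couplings are the bare ones. The subtraction made in \cite{AEP} shifts $1/G_1$ and $1/G_2$ equally, so for attractive couplings their condition $1/G_1>1/G_2$ for parity breaking reads $G_2>G_1$.

It is useful to introduce the mutually commuting operators $B_{ff'}=-L_f^\dagger R_{f'}$, with spin and colour contracted, and the mass matrix
\begin{equation}
M=J_\sigma+iJ_\eta+\vec\tau\cdot(\vec J_a+i\vec J_\pi),\qquad \tfrac12\tr M^\dagger M=|J|^2 .
\end{equation}
Let $b_\nu=\sum(\tau_\nu)_{ff'}B_{ff'}$ with $\tau_0=1$. The scalar densities are $b_\nu+b_\nu^\dagger$ and the pseudoscalar ones are $i(b_\nu-b_\nu^\dagger)$. We have $b_0^2-\vec b^{\,2}=4\det B$ and $\sum_\nu\{b_\nu,b_\nu^\dagger\}=2\sum\{B_{ff'},B_{ff'}^\dagger\}$. The interaction and source terms of \eqref{H} therefore equal
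\begin{equation}\label{HB}
-\int d^3x\Big[\frac g2\sum_{ff'}\{B_{ff'},B_{ff'}^\dagger\}+\Big(\kappa\det B+\sum_{ff'}M_{ff'}B_{ff'}+\text{h.c.}\Big)\Big],
\end{equation}
with $g=4(G_1+G_2)/N$ and $\kappa=4(G_1-G_2)/N$. The region $|G_2|\le G_1$ is thus $g,\kappa\ge0$. It contains the $U(1)_A$ symmetric model $G_2=G_1$, the standard NJL model $G_2=0$ and the pure 't~Hooft interaction $G_2=-G_1$.

For an arbitrary density matrix $\rho$ we define the condensates and the excess free energy,
\begin{gather}
\phi(x)=(\sigma,\vec\pi,\eta,\vec a)=\Tr\rho\,O(x),\\
\Delta F(\rho)=\Tr\rho H+T\Tr\rho\log\rho+T\log Z(m)\ge0,
\end{gather}
where $H$ is the Hamiltonian with mass $m$. The Gibbs variational principle for $H[J]$ gives, for every $J$,
\begin{equation}\label{gibbs}
\Delta F(\rho)\ge\int d^3x\,(J\cdot\phi-m\sigma)-T\log\frac{Z[J]}{Z(m)} .
\end{equation}
All the bounds on $\Delta F$ derived below extend to $T=0$ by taking the limit at fixed $V$.

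By an \emph{equilibrium phase} we mean any sequence of states with $\Delta F/V\to0$ as $V\to\infty$. The Gibbs state of $H+\delta H$ has $\Delta F\le2\|\delta H\|$. The definition therefore includes the phases selected by symmetry breaking sources that are removed as slowly as one wishes. A bar will denote a spatial average.

As in \cite{AEP}, parity breaking means a pseudoscalar condensate. Strictly speaking $\mu_5$ already violates parity, and the symmetry that $\eta\neq0$ then breaks spontaneously is time reversal.

\section{Stable configurations at $\mu=0$}

In this section $N\ge1$, $T$, $\mu_5$, $\Lambda$ and $V$ are arbitrary. We prove in the appendices that for $\mu=0$ and $|G_2|\le G_1$,
\begin{equation}\label{master}
Z[J]\le Z(r)\qquad\text{whenever } |J(x)|\le r\ \text{ for all }x .
\end{equation}
Among all sources of a given maximal strength, a constant scalar isosinglet mass gives the lowest free energy.

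\subsection{Absence of parity and isospin breaking}

Given $\rho$, choose $J(x)=m\,\phi(x)/|\phi(x)|$, and $J=0$ where $\phi$ vanishes. By \eqref{master} the last term of \eqref{gibbs} is non-negative. Hence every state obeys
\begin{equation}\label{cost}
\boxed{\ \Delta F(\rho)\ \ge\ m\int d^3x\,\Big(\sqrt{\sigma^2+\vec\pi^2+\eta^2+\vec a^2}-\sigma\Big).\ }
\end{equation}
This is our main result. No parameter other than $m$ appears in it. The coefficient is optimal, because the $SU(2)_L\times SU(2)_R$ rotations of the Gibbs state give equality. The bound also applies out of equilibrium, for instance to a parity-odd bubble of any shape.

Let $\phi_\perp=(\vec\pi,\eta,\vec a)$. The triangle inequality gives $\overline{|\phi|}^{\,2}\ge\bar\sigma^2+\overline{|\phi_\perp|}^{\,2}$, so \eqref{cost} implies
\begin{equation}\label{perp}
\overline{|\phi_\perp|}^{\,2}\le2\bar\sigma\delta+\delta^2,\qquad \delta=\frac{\Delta F}{mV}.
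\end{equation}
Since $\bar\sigma$ is bounded, \emph{$\overline{|\phi_\perp|}\to0$ in every equilibrium phase}. The modulus is taken before the average. Chiral spirals, pseudoscalar crystals and isospin breaking domains are therefore excluded along with constant condensates. The conclusion also holds on first order transition lines.

\subsection{Ordering of the meson spectrum}

The meson masses of \cite{AEP} are curvatures of the mean field potential. Beyond mean field we use the curvatures of the exact effective potential for $\phi$. These are the inverses of the susceptibilities
\[
\chi_A=\frac TV\frac{d^2}{dj^2}\log Z_A(j)\Big|_{j=0},
\]
where $Z_A(j)$ has mass $m$ and an additional constant source $j$ in channel $A$.

Chiral symmetry gives $Z_\pi(j)=Z(\sqrt{m^2+j^2})$. By \eqref{master}, this bounds both $Z_\eta(j)$ and $Z_a(j)$ from above. Appendix \ref{bounds} also shows that $Z_a(j)^2\le Z(m+j)Z(m-j)$. All three relations are equalities at $j=0$, so expanding to second order yields
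\begin{equation}\label{order}
\chi_\eta\le\chi_\pi=\frac\sigma m,\qquad \chi_a\le\chi_\pi,\qquad \chi_a\le\chi_\sigma .
\end{equation}
In terms of curvature masses, $m_\pi\le m_\eta$, $m_\pi\le m_a$ and $m_\sigma\le m_a$ at every $N$, $T$ and $\mu_5$.

The condition $G_2\le G_1$ in \eqref{master} cannot be relaxed for any $N$. To see this, compare $Z(r)$ with the partition function $\tilde Z(r)$ whose only source is $J_\eta=r$. The axial rotation $B\to-iB$ shows that $\tilde Z$ is $Z$ with $\kappa\to-\kappa$. Put $D=\int d^3x\det B$ and $b=\int d^3x\,b_0$. In the expansion in $\beta$ only products of zero axial charge have a trace, so
\begin{equation}
Z(r)-\tilde Z(r)=2\beta^3\kappa r^2\operatorname{Re}\Tr(D^\dagger b^2)+O(\beta^4).
\end{equation}
By the identity \eqref{zero} of Appendix \ref{rep} the trace factorizes over flavours, and
\[
\frac{\Tr(D^\dagger b^2)}{\Tr1}=2V\,\mathbb E\Big(\frac{n_0|z|^2}4\Big)^2=\frac{N(2N+1)}4\,n_0^2V>0 .
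\]
For every $G_2>G_1$, inequality \eqref{master} therefore fails at high enough temperature.

\subsection{More flavours and unequal masses}\label{flav}

The form \eqref{HB} defines the model for any number of flavours $N_f$. For $N_f=3$ and $g,\kappa>0$ it is the usual NJL model with a six-quark 't~Hooft term of the physical sign. We may also give each flavour its own $\mu_5$. For $\mu=0$ and $g,\kappa\ge0$, the appendices show that
\begin{equation}\label{masterf}
Z[M]\le Z[\operatorname{diag}(r_f)]\qquad\text{if }\ (M^\dagger M)_{ff},\ (MM^\dagger)_{ff}\le r_f^2\ \text{ for all }x,f .
\end{equation}

Let the masses $m_f$ be positive, and take $M=\operatorname{diag}(m_f)+itP(x)$ with $t>0$, $P$ Hermitian and $\|P\|\le1$. The commutator of $P$ with a diagonal matrix has zero diagonal, so we can use $r_f^2=m_f^2+t^2$. Raising $m_f$ to $r_f$ changes $H$ by an operator of norm at most $2Nn_0V\,t^2/(2m_f)$.

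Now let $\phi_P(x)$ be the Hermitian flavour matrix of pseudoscalar condensates and $|\phi_P|$ its trace norm. Aligning $P(x)$ with it in the variational principle gives
\[
\frac{\Delta F}V\ge t\,\overline{|\phi_P|}-Ct^2,\qquad C=Nn_0\sum_f\frac1{m_f}.
\]
Optimizing in $t$, we find $\overline{|\phi_P|}^{\,2}\le4C\Delta F/V$. No equilibrium phase has a pion, kaon, $\eta$ or $\eta'$ condensate.

\section{Parity breaking with $\mu\neq0$}

\subsection{Any number of colours}

A uniform pion condensate is excluded by symmetry alone. If $J$ is constant, lies in the $(\sigma,\vec\pi)$ directions and has $|J|=m$, then $Z[J]=Z(m)$. For all couplings and all $\mu$, Eq.~\eqref{gibbs} then gives
\begin{equation}\label{pion}
\Delta F\ge mV\Big(\sqrt{\bar\sigma^2+|\overline{\vec\pi}|^2}-\bar\sigma\Big).
\end{equation}

For the other condensates, let $|G_2|\le G_1$ and recall that \eqref{perp} holds for every state. Consider an equilibrium phase at chemical potential $\mu$, with quark density $n_q$. Its excess free energy density with respect to the $\mu=0$ Hamiltonian is $\mu n_q-p(\mu)+p(0)+o(1)$, where $p=(T/V)\log Z(m)$. The pressure is convex in $\mu$, and even by charge conjugation, so $p(\mu)\ge p(0)$. As $V\to\infty$ we obtain
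\begin{equation}\label{dens}
\overline{|\phi_\perp|}^{\,2}\le2\bar\sigma\delta+\delta^2,\qquad
\delta=\frac{\mu n_q-p(\mu)+p(0)}m\le\frac{\mu n_q}m .
\end{equation}
Thus \emph{every phase with vanishing quark density preserves parity and isospin}. At $T=0$ this covers the whole part of the $(\mu,\mu_5)$ plane below the onset of quark matter. That is the region where \cite{AEP} finds a second order parity breaking transition for $G_2>G_1$.

Inequality \eqref{master} itself does not extend to non-zero density. For free quarks at $T=0$ with $0<|\mu_5|<\Lambda$, the pressure just above onset contains a positive term proportional to $(\mu-m)^{3/2}$. Then $\chi_a$ diverges at onset while $\chi_\pi$ stays finite, contrary to \eqref{order}.

\subsection{Even $N$ and $G_2\le0$}

A different positive representation is available at every $\mu$, $\mu_5$ and $T$ if $G_2\le0\le G_1$ and $N$ is even. (Even $N$ is also assumed in \cite{AEP}.) Let $j(x)$ be a source for the four condensates $v=(\eta,\vec a)$. We also add to $H$ a term $-\lambda(\Delta+\Delta^\dagger)$ with $\lambda\ge0$, where
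\begin{equation}\label{diq}
\Delta=\sum_{k=1}^{N/2}\int d^3x\,\big(R_{2k}^T\Sigma_2\tau_2R_{2k-1}+L_{2k}^T\Sigma_2\tau_2L_{2k-1}\big)
\end{equation}
is the usual scalar isosinglet diquark and the subscripts label colours. Call the partition function $Z_\lambda[j]$. Appendix \ref{bounds} shows that
\begin{align}
Z_0[j]&\le Z_0[0]\,\exp\Big(\frac{\beta N}{4|G_2|}\int d^3x\,|j|^2\Big)&&\text{for }G_2<0,\label{kk}\\
Z_\lambda[j]&\le Z_{\sqrt{\lambda^2+t^2}}[0]\quad\text{if }|j(x)|\le t&&\text{for }G_2\le0.\label{dq}
\end{align}

For $G_2<0$ we put $j=2|G_2|v/N$ in \eqref{gibbs} and use \eqref{kk}. The result is
\begin{equation}\label{cost2}
\Delta F\ge\frac{|G_2|}N\int d^3x\,(\eta^2+\vec a^2).
\end{equation}
There is no $\eta$ or $\vec a$ condensate of any shape. Together with \eqref{pion}, this excludes \emph{every uniform parity or isospin breaking condensate $\phi_\perp$ on the whole $(T,\mu,\mu_5)$ phase diagram}. The pure 't~Hooft interaction belongs to this case.

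For the standard model $G_2=0$ we take $j=t\,v/|v|$ and use \eqref{dq}. If $p_\lambda$ is the pressure with diquark source $\lambda$, and $\Delta F$ refers to the Hamiltonian with that source, then
\begin{equation}
\overline{|v|}\le\frac1t\Big(\frac{\Delta F}V+p_{\sqrt{\lambda^2+t^2}}-p_\lambda\Big).
\end{equation}
For $\lambda>0$ the pressure difference is at most $2Nn_0t^2/\lambda$, because $\|\Delta+\Delta^\dagger\|=4Nn_0V$. Letting $V\to\infty$ and then $t\to0$ gives $\overline{|v|}\to0$ in every equilibrium phase. This includes the superconducting phases defined, as usual, by $\lambda\to0^+$.

At $\lambda=0$ the same limits bound $\overline{|v|}$ by $\lim_{t\to0^+}\limsup_V(p_t-p_0)/t$, which is the spontaneous diquark condensate. Outside the superconducting region no source is therefore needed.

\subsection{Homogeneous phases at large $N$}

For $0<G_2\le G_1$ at non-zero density we add an elementary mean field argument. It removes the restrictions of \cite{AEP} to $T=0$, $a=0$ and neutral fields. Let $\Phi=\Phi_\sigma+i\Phi_\eta+\vec\tau\cdot(\vec\Phi_a+i\vec\Phi_\pi)$ be the constant constituent mass matrix, with singular values $s_1,s_2$. By chiral symmetry the quark loop is $\Omega(s_1)+\Omega(s_2)$ for some function $\Omega$ that depends on $T$, $\mu$ and $\mu_5$. The potential per colour is
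\begin{align}
\mathcal U&=\frac{(\Phi_\sigma-m)^2+\vec\Phi_\pi^2}{4G_1}+\frac{\Phi_\eta^2+\vec\Phi_a^2}{4G_2}+\Omega(s_1)+\Omega(s_2)\nonumber\\
&=w(s_1)+w(s_2)-k\operatorname{Re}\det\Phi-\ell\operatorname{Re}\tr\Phi ,
\end{align}
where $k=(1/G_2-1/G_1)/8\ge0$, $\ell=m/(4G_1)>0$, and $w$ collects the $U(2)_L\times U(2)_R$ invariant terms.

The group $SU(2)_L\times SU(2)_R$ rotates $(\Phi_\sigma,\vec\Phi_\pi)$ and changes only the last term. A local minimum therefore has $\vec\Phi_\pi=0$ and $\Phi_\sigma\ge0$. Stationarity under $\Phi\to e^{i\theta}\Phi$ then requires $(4k\Phi_\sigma+2\ell)\Phi_\eta=0$. Hence no local minimum breaks parity, whatever the value of $\vec\Phi_a$.

Furthermore, $\operatorname{Re}\det\Phi\le s_1s_2$ and $\operatorname{Re}\tr\Phi\le s_1+s_2$. With $u(s)=w(s)-ks^2/2-\ell s$ this gives
\[
\mathcal U\ge u(s_1)+u(s_2)+\frac k2(s_1-s_2)^2,
\]
with equality only for $\Phi\ge0$. Since $\mathcal U=2u(s)$ at $\Phi=s\mathbf 1$, every global minimum with $G_2<G_1$ is proportional to the identity and so also preserves isospin.

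\section{Conclusions and outlook}

For $|G_2|\le G_1$ and vanishing quark density, the massive NJL model has no $\vec\pi$, $\eta$ or $\vec a$ condensate at any $N$, $T$ or $\mu_5$. Neither mesonic fluctuations nor inhomogeneous order can produce one. At $\mu=0$, Eq.~\eqref{cost} gives the sharp lower bound on its free energy cost, and the curvature masses are ordered as in QCD. The underlying inequality fails as soon as $G_2>G_1$, which is the threshold found in \cite{AEP}. The exclusion of pseudoscalar condensates carries over to three flavours with physical masses.

At non-zero density the exclusion of $\eta$ and $\vec a$ is exact for even $N$ and $G_2\le0$, with the proviso on the diquark source at $G_2=0$. For odd $N$, or for $0<G_2\le G_1$, we have not proved an exact exclusion. There we have the bounds \eqref{pion} and \eqref{dens} and the homogeneous large $N$ result. We have also not excluded modulated pion condensates in dense matter. Any parity breaking meson condensate of the model with QCD-like couplings must be sought in these cases.

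\appendix

\section{Positive representation of the partition function}\label{rep}

Here $\mu=0$, $g,\kappa\ge0$ and $N_f$ is arbitrary. A star denotes complex conjugation without transposition.

\paragraph{Path integral.} Let $\alpha=1,\dots,2N$ label spin and colour, and let $e_i(x,\alpha)$ be an orthonormal basis of the wave functions allowed by the cut-off. We define annihilation operators by
\[
c_{f\alpha}(x)=R_{f\alpha}(x)=\sum_ie_i(x,\alpha)\,c_{fi},\qquad
d_{f\alpha}(x)=-L_{f\alpha}^\dagger(x)=\sum_ie_i^*(x,\alpha)\,d_{fi}.
\]
Then $B_{ff'}=\sum_\alpha d_{f\alpha}c_{f'\alpha}$, and the kinetic term is $c^\dagger hc+d^\dagger h^*d$ up to a constant. At equal points,
\[
[B_{ff'},B_{ff'}^\dagger]=n_0\big(2Nn_0-d_f^\dagger d_f-c_{f'}^\dagger c_{f'}\big).
\]
Normal ordering \eqref{HB} therefore replaces $h$ by $h'=h+gN_fn_0/2$ and adds a constant independent of $M$, which we drop.

Put $\epsilon=\beta/n_t$. The Fock space is finite dimensional and $:\!e^{-\epsilon H}\!:\ =1-\epsilon H+O(\epsilon^2)$, so $Z$ is the limit as $n_t\to\infty$ of $Z_{n_t}=\Tr(:\!e^{-\epsilon H}\!:)^{n_t}$. It suffices to prove our inequalities for $Z_{n_t}$. Inserting coherent states gives the finite Grassmann integral
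\begin{align}
Z_{n_t}=\int\exp\Big[&-\bar cW_0c-\bar dW_0^*d+\epsilon\,d\hat Mc+\epsilon\,\bar c\hat M^\dagger\bar d\nonumber\\
&+\epsilon\sum_{\tau=1}^{n_t}\int d^3x\Big(g\sum_{ff'}\bar B_{ff'}B_{ff'}+\kappa\det B+\kappa\det\bar B\Big)\Big].\label{grass}
\end{align}
Here $(W_0c)_\tau=c_{\tau+1}-c_\tau+\epsilon h'c_\tau$ with antiperiodic boundary conditions, and $\bar B_{ff'}=\sum_\alpha\bar c_{f'\alpha}\bar d_{f\alpha}$. The matrix $\hat M$ is multiplication by $M(x)$ followed by projection on the allowed modes.

The measure is normalized by $\int\prod(d_Ic_I)\prod(\bar c_I\bar d_I)=1$, with $I$ running over all indices. With this normalization, for any $W$, possibly rectangular,
\begin{equation}\label{gauss}
\int\exp\big(-\bar cWc-\bar dW^*d+dXc+\bar cY\bar d\big)=\det\begin{pmatrix}X&W^\dagger\\-W&Y\end{pmatrix}.
\end{equation}
Indeed, the exponent is this matrix placed between $(d,\bar c)$ and $(c,\bar d)^T$. For free massless quarks \eqref{gauss} gives $|\det W_0|^2$, as it should.

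\paragraph{The $g$ term.} Let $E^{\alpha\alpha'}_{ij}(x)=e_i^*(x,\alpha)e_j(x,\alpha')$, acting as the identity on flavour. Reordering the Grassmann variables gives
\[
\sum_{ff'}\bar B_{ff'}B_{ff'}=\sum_{\alpha\alpha'}(\bar cE^{\alpha\alpha'}c)(\bar dE^{\alpha\alpha'*}d).
\]
On each time slice take an independent centred complex Gaussian matrix $A$ with
\[
\mathbb E\,A_{ij}A_{kl}=0,\qquad
\mathbb E\,A_{ij}A_{kl}^*=\epsilon g\sum_{\alpha\alpha'}\int d^3x\,E^{\alpha\alpha'}_{ij}E^{\alpha\alpha'*}_{kl}.
\]
This covariance is positive semidefinite because $g\ge0$. The exponential of the $g$ term equals $\mathbb E\exp(-\bar cAc-\bar dA^*d)$. Its only effect is to replace $W_0$ by $W_0+A$, with the same $A$ for all flavours.

\paragraph{The $\kappa$ term.} Let $z\in\mathbb C^{2N}$ be a standard complex Gaussian vector. Wick's theorem gives
\begin{equation}\label{zero}
\det B(x)=\mathbb E\prod_f\Big(\sum_\alpha z_\alpha^*d_{f\alpha}(x)\Big)\Big(\sum_{\alpha'}z_{\alpha'}c_{f\alpha'}(x)\Big).
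\end{equation}
Each contraction is a permutation of the flavours, and reordering the $c$'s produces its sign. The adjoint identity represents $\det\bar B$.

We expand \eqref{grass} in powers of $\kappa$. The series terminates, and its coefficients are non-negative because $\kappa\ge0$. By \eqref{zero}, each term is a positively weighted integral of insertions of the form
\begin{equation}\label{ins}
\prod_f\ \prod_{k=1}^q(y_k^*\cdot d_f)(y_k\cdot c_f)\ \prod_{l=1}^{q'}(y_l'^*\cdot\bar c_f)(y_l'\cdot\bar d_f).
\end{equation}
The vectors $y_k$ and $y'_l$ carry the time and mode indices and do not depend on $f$.

If the $y_k$, or the $y'_l$, are linearly dependent, \eqref{ins} vanishes. Otherwise we make a flavour independent unitary change $c\to Uc$, $d\to U^*d$, after which the $y_k$ involve only the first $q$ coordinates. We make a similar, independent change for $\bar c$ and $\bar d$. Both preserve the measure and the form \eqref{gauss} of the exponent. The insertion becomes a positive product of Gram determinants times
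\[
\prod_f\ \prod_{k\le q}d_{fk}c_{fk}\ \prod_{l\le q'}\bar c_{fl}\bar d_{fl}.
\]
This factor saturates the integrals over these variables and sets them to zero in the exponent. The remaining integral is \eqref{gauss}, with $q$ columns and $q'$ rows deleted from the rotated matrix $W_0+A$.

\paragraph{Result.} We have shown that
\begin{equation}\label{posrep}
Z_{n_t}=\int d\nu\,\det(\mathcal D+\mathcal M),\quad
\mathcal D=\begin{pmatrix}0&W^\dagger\\-W&0\end{pmatrix},\quad
\mathcal M=\epsilon\begin{pmatrix}\Pi M\Pi&0\\0&\Pi'M^\dagger\Pi'\end{pmatrix}.
\end{equation}
Here $d\nu$ is a positive measure on triples $(W,\Pi,\Pi')$ and does not depend on $M$. The orthogonal projectors $\Pi,\Pi'$ include the cut-off and are the identity on flavour, and the blocks are restricted to their ranges. The matrix $W$ is diagonal in flavour. It is the identity on flavour when all flavours have the same $\mu_5$.

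\section{Bounds on the fermion determinant}\label{bounds}

On positive semidefinite matrices the determinant is monotone and log-concave. Log-concavity applied to the two matrices $(X\pm Y)^\dagger(X\pm Y)$ gives
\begin{equation}\label{lemma}
|\det(X+Y)\det(X-Y)|\le\det(X^\dagger X+Y^\dagger Y).
\end{equation}

\paragraph{Proof of \eqref{master} and \eqref{masterf}.} The block matrix $\operatorname{diag}(1,-1)$ commutes with $\mathcal M$ and anticommutes with $\mathcal D$. Hence $\det(\mathcal M+\mathcal D)=\det(\mathcal M-\mathcal D)$, and \eqref{lemma} gives
\begin{equation}\label{step}
|\det(\mathcal D+\mathcal M)|^2\le\det(\mathcal D^\dagger\mathcal D+\mathcal M^\dagger\mathcal M).
\end{equation}
Since $\Pi,\Pi'\le1$, we also have
\[
\mathcal M^\dagger\mathcal M\le\epsilon^2\operatorname{diag}(\Pi M^\dagger M\Pi,\ \Pi'MM^\dagger\Pi').
\]

For two flavours with a common $\mu_5$, conjugation by any $\tau_\nu$ leaves $\mathcal D$ unchanged. By log-concavity, the right-hand side of \eqref{step} cannot decrease when $\mathcal M^\dagger\mathcal M$ is replaced by its average over the four conjugations. This average turns both $M^\dagger M$ and $MM^\dagger$ into $|J(x)|^2\le r^2$. Therefore
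\[
|\det(\mathcal D+\mathcal M)|^2\le\det(\mathcal D^\dagger\mathcal D+\epsilon^2r^2)=[\det(\mathcal D+\epsilon r)]^2 .
\]
The spectrum of $\mathcal D$ is imaginary and symmetric about zero, which gives the last equality and shows that $\det(\mathcal D+\epsilon r)\ge0$. Taking the square root and integrating over $d\nu$ proves \eqref{master}.

In the setting of Sec.~\ref{flav} we average instead over the flavour matrices $\operatorname{diag}(\pm1,\dots,\pm1)$, which commute with $\mathcal D$. The average keeps only the diagonal entries of $M^\dagger M$ and $MM^\dagger$. These are at most $r_f^2$, and \eqref{masterf} follows in the same way.

\paragraph{The scalar channels.} For two flavours with constant real masses $m\pm j$, the integrand of \eqref{posrep} factorizes as $I(m+j)I(m-j)$, where $I$ is the real one-flavour determinant. The Cauchy--Schwarz inequality for $d\nu$ gives $Z_a(j)^2\le Z(m+j)Z(m-j)$.

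\paragraph{Proof of \eqref{kk} and \eqref{dq}.} Now $\mu$ is arbitrary, $N$ is even and $G_2\le0\le G_1$. On the wave functions of one colour let $\Theta=\Sigma_2\tau_2K$, with $K$ the complex conjugation in position space. It is antiunitary, preserves the cut-off and has $\Theta^2=1$. There is therefore an orthonormal basis of $\Theta$-invariant vectors.

The operator $\Theta$ commutes with $h$ and with the one-particle matrices of $O_\sigma(x)$ and $\vec O_\pi(x)$. It anticommutes with those of $O_\eta(x)$ and $\vec O_a(x)$. In the invariant basis the former matrices are real, the latter are purely imaginary, and $\Delta=\sum_{k,i}\psi_{2k,i}\psi_{2k-1,i}$. The matrix $\hat\jmath$ of the source is Hermitian and purely imaginary. It obeys $\hat\jmath^{\,2}\le\sup|j|^2$, since $i\gamma_0\gamma_5$ and the $\gamma_0\vec\tau$ anticommute with one another and square to one.

We form $Z_{n_t}$ as before, now normal ordering with respect to $\psi$. Each density satisfies $O_A^2=\ :\!O_A^2\!:+\,n_0\psi^\dagger\psi$, so this only shifts $\mu$. We linearize the $G_1$ term with real Gaussian fields and the $G_2$ term with $i$ times real Gaussian fields. Only their finitely many Fourier modes with momenta up to $2\Lambda$ enter. For $j=0$, every colour then has the same \emph{real} fermion matrix $W$.

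To prove \eqref{kk}, put $\gamma=|G_2|/N$. We may replace $j$ by its projection on the same Fourier modes, which does not increase $\int|j|^2$. Before linearizing, write in each of the four channels
\[
-\gamma O^2+jO=-\gamma\Big(O-\frac j{2\gamma}\Big)^2+\frac{j^2}{4\gamma}.
\]
This gives
\[
Z_{n_t}=\exp\Big(\frac\beta{4\gamma}\int d^3x\,|j|^2\Big)\ \mathbb E\big[e^{i\vartheta}(\det W)^N\big],
\]
where $W$ does not depend on $j$, and $\vartheta$ is real and linear in $j$. Since $(\det W)^N\ge0$, dropping the phase proves \eqref{kk}.

To prove \eqref{dq}, we keep the source in the fermion matrix, which becomes $W-\epsilon\hat\jmath$. Its transpose is $W^\dagger+\epsilon\hat\jmath$. Calling the two colours of a pair $c$ and $d$, the calculation leading to \eqref{gauss} gives
\[
Z_{n_t}=\mathbb E\,[\det(\epsilon\lambda+\mathcal D+\mathcal J)]^{N/2},\qquad
\mathcal J=\epsilon\begin{pmatrix}0&\hat\jmath\\ \hat\jmath&0\end{pmatrix},
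\]
with $\mathcal D$ built from $W$ as in \eqref{posrep}. The matrix $\mathcal D$ is real and $\mathcal J$ is imaginary, so reversing the sign of $\mathcal J$ conjugates the determinant. By \eqref{lemma},
\[
|\det(\epsilon\lambda+\mathcal D+\mathcal J)|^2\le\det(\mathcal D^\dagger\mathcal D+\epsilon^2\lambda^2+\mathcal J^2)\le\big[\det\big(\mathcal D+\epsilon\sqrt{\lambda^2+t^2}\big)\big]^2 .
\]
The last determinant is non-negative. Raising to the power $N/4$ and averaging proves \eqref{dq}.

\end{document}
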